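\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{aux}[para]{\it Auxiliary result}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sN}{{\mathscr N}}
\newcommand{\hsD}{\widehat{\mathscr D}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\vpi}{\varpi}
\newcommand{\eps}{\epsilon}
\newcommand{\der}{\partial}
\DeclareMathOperator{\ind}{ind}
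\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ZCar}{ZCar}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Gabber's theorem for arithmetic differential operators]{Gabber's theorem and its converse for arithmetic differential operators on formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frX$ be a smooth formal scheme of relative dimension $n$ over a complete discrete valuation ring of mixed characteristic $(0,p)$ with algebraically closed residue field. A coherent module over the arithmetic differential operators of congruence level $k\ge 0$ has a characteristic cycle in characteristic $p$, where Gabber's involutivity theorem is not available. We determine what takes its place. To an $n$-dimensional subvariety $Z$ of the cotangent bundle we attach a power of $p$, its index, by means of the Liouville form and the Cartier operator. The index divides the multiplicity of $Z$ in every holonomic module, and locally on $\frX$ it is exactly the greatest common divisor of these multiplicities. The divisibility also holds for Berthelot's characteristic cycles. We further show that, locally, the components of supports of coherent modules are precisely the subvarieties of dimension at least $n$, and that coadmissible modules can violate involutivity at every congruence level $k\geq 1$.
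\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $\fro$ of mixed characteristic $(0,p)$ with algebraically closed residue field $\kappa$, a uniformizer $\vpi$, and a smooth formal $\fro$-scheme $\frX$ of relative dimension $n$ with special fibre $X$. Huyghe, Schmidt and Strauch \cite{HSS} attach to $\frX$, and to its admissible blow-ups, sheaves $\hsD^{(k,m)}$ of arithmetic differential operators of congruence level $k$. For $k=0$ these are the sheaves of Berthelot \cite{Ber96}. Letting $k$ tend to infinity leads to coadmissible modules and, on flag varieties, to locally analytic representations.

Over a field of characteristic zero, the basic fact about a coherent $D$-module is that its characteristic variety is involutive, hence Lagrangian in the holonomic case \cite{Gab}. A coherent $\hsD^{(k,0)}_{\frX,\Q}$-module lives in characteristic zero, but its characteristic variety lies in $T^*X$, in characteristic $p$. Ardakov and Wadsley point out that Gabber's theorem cannot be used here \cite[1.8]{AW}, and they prove Bernstein's inequality by another route. In this paper we find the statement which replaces Gabber's theorem for holonomic modules, and we prove that it is optimal.

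Let us describe the results. The reduction of a lattice in a coherent $\hsD^{(k,0)}_{\frX,\Q}$-module $\sM$ has a support in $T^*X$ and defines a cycle
$$\CC(\sM)=\sum_Z m_Z(\sM)\,[Z]\;,$$
cf. \ref{defCC}. This cycle need not be conical. Its cone at infinity is the characteristic cycle $\ZCar(\sM)$ considered in \cite{Ber02,Hal1}. We call $\sM$ holonomic if its support has dimension at most $n$.

A one-form $\alpha$ in characteristic $p$ is called indefinitely closed if $\alpha, C\alpha, C^2\alpha,\ldots$ are all closed, where $C$ is the Cartier operator. Let $\theta=\sum\xi_i\,dx_i$ be the Liouville form. For a subvariety $Z\subset T^*X$ of dimension $n$ we define its {\it index} as
$$\ind(Z)=\gcd\big\{\,[E:\kappa(Z)] \;\big|\; E/\kappa(Z) \mbox{ finite, $\theta$ indefinitely closed over } E\,\big\}\;.$$
It divides $p^n$, and it is divisible by $p^j$ if the symplectic form has generic rank $2j$ on $Z$.

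Our first main result (the `involutivity theorem') says that $\ind(Z)$ divides $m_Z(\sM)$ for every holonomic $\sM$, cf. \ref{thm-inv}. Thus $\CC(\sM)$ is an integral combination of cycles $f_*[Y]$ with $f:Y\to T^*X$ finite and $f^*\theta$ indefinitely closed. In particular, the symplectic form vanishes generically on each $Y$. The same holds for $\ZCar(\sM)$, and so for Berthelot's characteristic cycle of any holonomic $F$-$\mathscr D^\dagger_{\frX,\Q}$-module, cf. \ref{cor-conic}.

The second main result is the converse. If $\frX$ is affine with \'etale coordinates, then
$$\gcd\big\{\,m_Z(\sM) \;\big|\; \sM \mbox{ holonomic}\,\big\}=\ind(Z)$$
for every $Z$ of dimension $n$, cf. \ref{thm-converse}. The answer is independent of the congruence level and of the ramification of $\fro$. It is not determined by the rank of the symplectic form: there are smooth Lagrangian subvarieties which never occur with multiplicity prime to $p$, cf. \ref{ex-index}.

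We then turn to modules of arbitrary dimension. For $\frX$ as in the converse, a subvariety of $T^*X$ is a component of the support of a coherent module if and only if its dimension is at least $n$. On affine space, every cycle of codimension $c\le n$ becomes a difference of characteristic cycles after multiplication by $p^{2c}$, cf. \ref{thm-all}. Finally, a single coadmissible module can have prescribed non-Lagrangian components at all congruence levels $k\geq 1$, cf. \ref{ex-coad}. We do not determine the optimal multiplicities in dimension greater than $n$, nor the exact subgroup generated by the cycles $\CC(\sM)$ as a whole.

The involutivity theorem is reduced by microlocalization to a statement on integrable connections over a complete field. Differential Galois theory reduces this to Lie-irreducible connections, and for these we produce a closed form in characteristic zero on the generic polydisc. For the converse we lift an inseparable cover to a cover with very small different, and push forward a connection of rank one.

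The closest earlier result is due to Van den Bergh \cite{VdB}. He observed that Gabber's argument still gives involutivity in characteristic $p$ when the multiplicity is prime to $p$. He used this to reprove Bitoun's theorem \cite{Bit}, conjectured by Kontsevich \cite{Kon}, on the reductions of an algebraic holonomic module modulo large primes. Caro \cite{Caro} proved that Berthelot's characteristic variety is Lagrangian for log extendable $F$-isocrystals. Hallopeau \cite{Hal1,Hal2} developed characteristic cycles with congruence level on curves, where every index equals one. For \'etale sheaves on surfaces, non-Lagrangian singular supports were constructed by Deligne, cf. \cite{Bei}.

Our arguments in \ref{subsec-first} and \ref{subsec-Lie} adapt known techniques. These are Frobenius antecedents \cite[ch. 10]{Ked10}, the refined decompositions of Kedlaya and Xiao \cite{Ked10,Xiao}, and Kedlaya's Tannakian use of them in one variable \cite[secs. 1.1, 2.3]{Ked15}. The reduction to the Lie-irreducible case follows Katz \cite{Kat87}.

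\vskip8pt

{\it Notations and Conventions.} We write $L={\rm Frac}(\fro)$, with algebraic closure $L^a$, and $\omega=|p|^{1/(p-1)}$. We fix $k\ge0$ and put $\hbar=\vpi^k$. Subvarieties are closed and integral. A {\it chart} is a smooth affine formal $\fro$-scheme which admits \'etale coordinates $x_1,\ldots,x_n$. The derivations dual to a system of coordinates are denoted by $\der_i$, and their divided powers by $\der_i^{[j]}$. By the invariance theorem of \cite[sec. 2.3]{HSS}, coherent modules on an admissible blow-up of $\frX$ are equivalent to coherent modules on $\frX$, so we work on $\frX$ only.

\section{Characteristic cycles and the index}

\subsection{The main definitions}

\begin{para}\label{defCC} {\it The characteristic cycle.}
The definition is local, so let $\frX$ be a chart. The ring $\hD=\Gamma(\frX,\hsD^{(k,0)}_\frX)$ is the $\vpi$-adic completion of the ring generated by $\cO(\frX)$ and the operators $\hbar\der_i$. It is noetherian, and coherent $\hsD^{(k,0)}_{\frX,\Q}$-modules $\sM$ correspond to finitely generated $\hD_\Q$-modules $M$ \cite[sec. 2.2]{HSS}.

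Let $S=\cO(X)[\xi_1,\ldots,\xi_n]$ be the ring of functions on $T^*X$. Its subring $S^p$ of $p$-th powers embeds canonically into the centre of $\hD/\vpi$, with $\xi_i^p\mapsto(\hbar\der_i)^p$. For $k\ge1$ one has $\hD/\vpi=S$, and for $k=0$ the embedding is the $p$-curvature map. In both cases $\hD/\vpi$ is finite over $S^p$. We identify $\Spec S^p$ with $T^*X$ as a topological space.

Choose a finitely generated $\hD$-submodule $M^\circ$ spanning $M$. Let $\Supp(\sM)\subset T^*X$ be the support of the $S^p$-module $M^\circ/\vpi$. For a subvariety $Z$ with $\dim Z\ge\dim\Supp(\sM)$ put
$$m_Z(\sM)=p^{-\dim Z}\,{\rm length}_{S^p_Z}\,(M^\circ/\vpi)_Z\;,\qquad \CC(\sM)=\sum_Z m_Z(\sM)[Z]\;.$$
For $k\ge1$ this is the usual multiplicity of the $S$-module $M^\circ/\vpi$. For $k=0$ and $\dim Z=n$ it is the multiplicity used in \cite{Kon}. The choice of $M^\circ$ is irrelevant. Indeed, if $\vpi M^\circ\subset M'\subset M^\circ$, then both $M^\circ/\vpi$ and $M'/\vpi$ are extensions of $M^\circ/M'$ and $M'/\vpi M^\circ$, and up to scaling any two choices are joined by a chain of such steps.

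The ring $\hD/\vpi$ is filtered by order, with graded ring $S$. We denote by $\ZCar(\sM)$ the top-dimensional cycle of the $S$-module $\gr(M^\circ/\vpi)$, formed with any good filtration.
\end{para}

\subsection{Indefinitely closed forms}

Let $E$ be a function field over a perfect field of characteristic $p$, with separating transcendence basis $t_1,\ldots,t_n$. We also allow $E$ to be the ring of power series in the $t_i$ over such a field, with continuous differentials. The Cartier operator \cite[sec. 7]{Kat70} is given on closed one-forms by
$$C\Big(\sum a_i\,dt_i\Big)=\sum\big(\der_i^{[p-1]}a_i\big)^{1/p}\,dt_i\;.$$
It commutes with pull-back. Over a function field, its kernel consists of the forms $df$, and its fixed points are the forms $df/f$.

Following \cite[ch. 0]{Ill}, we call $\alpha=\sum a_i\,dt_i$ {\it indefinitely closed} if $C^j\alpha$ is defined and closed for all $j\ge0$. One has $(\der_i^{[m]}f)^q=\der_i^{[qm]}(f^q)$ for $q=p^j$. By induction, the coefficients of $C^j\alpha$ are therefore $(\der_i^{[q-1]}a_i)^{1/q}$. Hence $\alpha$ is indefinitely closed if and only if
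\begin{equation}\label{eq-closed}
\der_l^{[q]}\der_i^{[q-1]}a_i=\der_i^{[q]}\der_l^{[q-1]}a_l\qquad\mbox{for all $i,l$ and } q=1,p,p^2,\ldots
\end{equation}
In characteristic zero, every closed form satisfies these identities.

\begin{lemma}\label{lem-elem} Let $E$ be a function field over $\kappa$.
\begin{enumerate}
\item The indefinitely closed forms are the finite sums of forms $cf^a\,df$ with $c\in\kappa$, $f\in E^\times$ and $a\ge-1$.
\item Every indefinitely closed form equals $\beta-C\beta$ for an indefinitely closed $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $C$ sends $cf^a df$ to a form of the same kind, so these forms are indefinitely closed. Conversely, let $\alpha$ be indefinitely closed, and let $U$ be the $\kappa$-span of the $C^j\alpha$. On a normal projective model of $E$, the formula $f^mC(\gamma)=C(f^{pm}\gamma)$ shows that $C$ does not increase pole orders along prime divisors. So $U$ has finite dimension.

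Since $C$ is $p^{-1}$-linear and $\kappa$ is algebraically closed, $U=U_0\oplus U_1$, where $C$ is nilpotent on $U_0$ and $U_1$ has a basis of fixed vectors $df/f$. The map $1-C$ is surjective on both summands, which gives (ii). If $C^{j+1}\gamma=0$, then $C^j\gamma=df$ for some $f$, and $C^j$ kills $\gamma-f^{p^j-1}df$. Induction on $j$ gives (i).
\end{proof}

\begin{dfn} Let $E$ be a function field of dimension $n$ over $\kappa$ and $\alpha\in\Omega^1_E$. The {\it index} $\ind(\alpha)$ is the greatest common divisor of the degrees of the finite extensions of $E$ over which $\alpha$ becomes indefinitely closed. For $Z\subset T^*X$ of dimension $n$, we let $\ind(Z)$ be the index of the image of $\theta$ in $\Omega^1_{\kappa(Z)}$.
\end{dfn}

The index does not change when an indefinitely closed form is added to $\alpha$.

\begin{lemma}\label{lem-index}
The index of $\alpha$ divides $p^n$, and it equals $1$ if and only if $\alpha$ is indefinitely closed. If $d\alpha$ has rank $2j$, then $p^j$ divides $\ind(\alpha)$.
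\end{lemma}

\begin{proof}
The extension $E^{1/p}$ has degree $p^n$ and kills $\alpha$. For a separable extension $E'$, and so for one of degree prime to $p$, we have $\Omega^1_{E'}=E'\otimes\Omega^1_E$. This gives the second assertion. For an inseparable extension $E'=E(f^{1/p})$, the kernel of $E'\otimes\Omega^1_E\to\Omega^1_{E'}$ is the line spanned by $df$, so the rank of a two-form drops by at most $2$. An extension which kills $d\alpha$ thus has inseparable degree at least $p^j$.
\end{proof}

\subsection{Adapted coordinates}

\begin{lemma}\label{lem-coord} Let $\frX$ be a chart and $Z\subset T^*X$ a subvariety of dimension $n$. There are $y_1,\ldots,y_n,\eta_1,\ldots,\eta_n\in\hD$ and $\bar y_i,\bar\eta_i\in S$ with the following properties.
\begin{enumerate}
\item One has $[y_i,y_j]=[\eta_i,\eta_j]=0$ and $[\eta_i,y_j]=\hbar\delta_{ij}$. The reductions of $y_i^p$ and $\eta_i^p$ are $\bar y_i^p$ and $\bar\eta_i^p$.
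\item The map $(\bar y,\bar\eta):T^*X\to\bA^{2n}$ is \'etale. The ring $\hD$ is flat as a right module over $A=\fro[y,\eta]$, and $\hD/\vpi=S^p\otimes_{\kappa[y^p,\eta^p]}A/\vpi$.
\item The field $\kappa(Z)$ is generated by $\bar y$ and $\bar\eta$, and $\bar y$ is a separating transcendence basis of it.
\item The restriction of $\theta-\sum\bar\eta_i\,d\bar y_i$ to $Z$ is indefinitely closed.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find coordinates $x$ and $g\in\cO(\frX)$ such that the functions $x_i$ and $\xi_i+\der_ig$ generate $\kappa(Z)$. Let $B$ be the closure of the image of $Z$ in $X$, so that $\kappa(Z)=\kappa(B)(\xi)$. We use the primitive element theorem in the following form: if $u,v$ are algebraic over $K\supset\kappa$ and $v$ is separable, then $K(u,v)=K(u+cv)$ for almost all $c\in\kappa$.

Suppose $\dim B<n$. After renumbering, $\kappa(B)$ is finite and separable over the subfield generated by $x_2,\ldots,x_n$. Choose a primitive element $h\in\cO(X)$. Then $h^p$ is primitive too. We replace $x_1$ by a lift of $x_1+ch^p$ for general $c$, which leaves $dx_1$ unchanged on $X$, and take $g=0$.

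Suppose $\dim B=n$. Write $\kappa(B)=\kappa(x,h)=\kappa(x,h^p)$ with $h\in\cO(X)$. For general $c$, the field $\kappa(Z)$ is generated over $\kappa(x,\xi_2,\ldots,\xi_n)$ by $\xi_1+ch^p$. We let $g$ be a lift of $cx_1h^p$.

Let $A$ be the $\fro$-algebra generated by the $x_i$ and the $\hbar\der_i+\der_ig$. Modulo $\vpi$, the $p$-th powers of these operators are those of the functions $z=(x,\xi+\der g)$. The ring $\hD$ is the completion of the noetherian ring $\cO(\frX)\otimes_{\fro[x]}A$, and $\cO(X)=\cO(X)^p\otimes_{\kappa[x^p]}\kappa[x]$. So (i) and (ii) hold for these generators. To obtain (iii) we need the

\begin{aux}\label{aux-Lag} Every $n$-dimensional subspace of a symplectic $\kappa$-vector space of dimension $2n$ has a Lagrangian complement.
\end{aux}

Indeed, the subspaces without such a complement form a closed subset of the Grassmannian, stable under ${\rm Sp}_{2n}$. If it were nonempty, it would contain a fixed point of a Borel subgroup. Such a fixed point is Lagrangian, and so has a Lagrangian complement.

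We apply this to the tangent space of $Z$ at a smooth point. It gives a symplectic linear change of $z$ after which the first $n$ coordinates are generically \'etale on $Z$. Lift its matrix to ${\rm Sp}_{2n}(\fro)$ and apply it to the generators of $A$ to get $y,\eta$. The $p$-th power of a linear combination of the generators is, modulo $\vpi$, the $p$-th power of the same combination of the $z_i$, up to a constant which vanishes unless $p=2$ and $k=0$. This defines $\bar y_i,\bar\eta_i$ as affine linear functions of $z$, and (i)--(iii) hold. Finally, $\theta+dg-\sum\bar\eta_i\,d\bar y_i$ is closed with affine linear coefficients in $z$. It is a linear combination of forms $dz_i$, $d(z_iz_j)$ and $z_i\,dz_i$, whence (iv).
\end{proof}

\section{Differential modules at the generic point}

In this section we freely replace $L$ by a finite extension. The letter $\vpi$ then denotes a uniformizer of the new field, while $\hbar$ stays the same. We only use that $\hbar=1$ or $0<|\hbar|<1$.

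\subsection{First properties}\label{subsec-first}

\begin{para}\label{Gauss}{\it Gauss fields.}
A {\it Gauss field} over $L$ is a complete discretely valued extension $F$ with uniformizer $\vpi$ whose residue field $\bar F$ is a function field of dimension $n$ over $\kappa$. {\it Coordinates} on $F$ are lifts $t_1,\ldots,t_n$ of a separating transcendence basis. Then $F$ is finite and unramified over the completion of $L(t)$ for the Gauss norm, and the $\der_i^{[j]}$ preserve $\cO_F$. The field of constants is $L$: the reduction of a constant in $\cO_F$ is killed by all $\der_i^{[j]}$ with $j\geq 1$, hence lies in $\kappa$, and one concludes by successive approximation. A {\it differential module} is a finite-dimensional $F$-vector space with an integrable connection. For $L'/L$ finite, $F\otimes_LL'$ is a Gauss field over $L'$ with the same residue field. We put $F^a=F\otimes_LL^a$.

We use Epp's theorem \cite{Epp} in the following form. Let $\cO\subset\cO'$ be an extension of discrete valuation rings, where $\cO$ has residue field $\kappa$ and the residue field of $\cO'$ is finitely generated over $\kappa$. Then all ramification indices become $1$ after a finite extension of ${\rm Frac}(\cO)$ and normalization. Consequently, after enlarging $L$, any given finite extension of $F^a$ is of the form $(F')^a$ for a Gauss field $F'\supset F$. Its degree is $[F':F]=[\bar F':\bar F]$.
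\end{para}

\begin{dfn} Let $\alpha=\sum a_i\,dt_i\in\Omega^1_{\bar F}$. A differential module $V$ is {\it of type $\alpha$} if it has an $\cO_F$-lattice $V^\circ$, stable under all $\hbar\der_i$, such that the operators $(\hbar\der_i)^p-a_i^p$ are nilpotent on $V^\circ/\vpi$.
\end{dfn}

The operators $(\hbar\der_i)^p$ on $V^\circ/\vpi$ are linear and commute. If $F'\supset F$ is a Gauss field with coordinates $t'$, then on $\bar F'\otimes V^\circ$ one has
$$(\hbar\der'_j)^p=\sum_i(\der'_jt_i)^p\,(\hbar\der_i)^p\;.$$
This is clear for $|\hbar|<1$, and for $\hbar=1$ it is the functoriality of $p$-curvature \cite[sec. 5]{Kat70}. Hence the type is independent of coordinates and compatible with pull-back. It also passes to subquotients.

\begin{lemma}\label{lem-dec} Let $\der$ be one of the $\der_i$, let $0\ne h\in\fro$, and let $q>1$ be a power of $p$. Let $W^\circ$ be a lattice in a differential module $W$ which is stable under $h\der$, and write $u$ for the linear operator $(h\der)^q$ on $W^\circ/\vpi$.
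\begin{enumerate}
\item If for two such lattices the operators $u$ have no common eigenvalue, then every $F$-linear map between the two modules which commutes with $\der$ is zero.
\item For $\lambda\in\bar F^p$ there is a decomposition of differential modules $W=W_\lambda\oplus W'$, inducing a decomposition of $W^\circ$, such that $u-\lambda$ is nilpotent on the reduction of the first summand and bijective on that of the second.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), scale a nonzero map so that it respects the lattices and has nonzero reduction. The reduction commutes with $u$, a contradiction.

For (ii), lift $\lambda$ to $\tilde\lambda$. The element $z=(h\der)^q-\tilde\lambda$ of $\cO_F[h\der]$ is central modulo $\vpi$. The identity $[z^p,a]=\sum_{i=1}^p\binom pi{\rm ad}(z)^i(a)z^{p-i}$ shows inductively that $z^{p^j}$ is central modulo $\vpi^{j+1}$. The Fitting decompositions of the modules $W^\circ/\vpi^{j+1}$ for these central elements are compatible. In the limit they give a decomposition of $W^\circ$ over $\cO_F[h\der]$. The off-diagonal blocks of the other derivations are $F$-linear and commute with $\der$, so they vanish by (i).
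\end{proof}

\subsection{Lie-irreducible modules}\label{subsec-Lie}

For a differential module $W$, let $R_i(W)$ be the supremum of the $\rho<1$ such that $|\der_i^{[j]}w|\rho^j\to0$ for all $w\in W$. We call $W$ {\it solvable} if all $R_i(W)$ equal $1$. In this case the Leibniz rule shows that $\der_i^{[j]}$ has operator norm $O(\rho^{-j})$ for every $\rho<1$. So the Taylor series $\sum_\nu s^\nu\der^{[\nu]}w$ in $n$ variables converges on the open unit polydisc.

We recall the following facts from differential Galois theory \cite[chs. 1, 2, app. D]{vdPS}. The Galois group $G$ of $V\otimes_F F^a$ is an algebraic group over $L^a$ acting on a space $U$ of dimension $\dim V$. Subquotients of tensor constructions on $V\otimes_F F^a$, and their morphisms, correspond to those of the representation $U$. Over a finite extension of $F^a$ the Galois group still contains the identity component $G^0$. Each subgroup $H\supset G^0$ is the Galois group over an extension of degree $[G:H]$. One calls $V$ {\it Lie-irreducible} if $U$ is irreducible under $G^0$.

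\begin{prop}\label{prop-solv} If $V$ is Lie-irreducible, then $\cA=\End_F(V)$ is solvable.
\end{prop}

\begin{proof}
Over a finite extension of $F^a$, the algebra $\cA$ has no horizontal automorphism except the identity. Indeed, such an automorphism gives an automorphism of $\End(U)$ commuting with $G^0$. This is conjugation by some $b$ with $gbg^{-1}=\chi(g)b$ for a character $\chi$ of $G^0$. Taking determinants shows that $\chi$ has finite order. So $\chi=1$, and $b$ is a scalar.

Suppose now that $R_1(\cA)<1$. We will construct a nontrivial horizontal automorphism. We may assume $\mu_p\subset L$, and we write $t,\der,R$ for $t_1,\der_1,R_1$.

If $R(\cA)>\omega$, we pass to the Frobenius antecedent, as follows. The series
$$\zeta^{t\der}=\sum_j(\zeta-1)^jt^j\der^{[j]}\;,\qquad\zeta\in\mu_p\;,$$
converge on $F$ and on $\cA$. They define compatible actions of $\mu_p$ by ring automorphisms, commuting with $t\der,\der_2,\ldots,\der_n$. Let $F_1$ and $\cA_1$ be the invariants. Then $[F:F_1]=p$ and $\cA=F\otimes_{F_1}\cA_1$. Taking norms shows that $\bar F_1$ contains $\bar F^p(t_2,\ldots,t_n)$, and these fields are equal by degree. So $F_1$ is a Gauss field with coordinates $t^p,t_2,\ldots,t_n$, and $\cA_1$ is an algebra with connection over it.

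For $w\in\cA_1$, the Taylor series with respect to $t$ is obtained from the one with respect to $t^p$ by substituting $(t+s)^p-t^p$, which has norm at most $\max(|s|^p,|ps|)$. Hence $R(\cA_1)>\omega$ implies $R(\cA)\ge R(\cA_1)^{1/p}$. If the construction could be repeated indefinitely, we would get $R(\cA)\ge\omega^{1/p^N}$ for all $N$, contrary to assumption. So we reach $(F_N,\cA_N)$ with $N\ge0$ and $R(\cA_N)\le\omega$. We still write $\der$ for the first derivation of $F_N$.

Choose a cyclic vector $w\in\cA_N$ for $\der$ \cite[Thm. 5.4.2]{Ked10}, so that $\der^rw=\sum_{j<r}c_j\der^jw$ with $r=\dim\cA_N$. Enlarging $L$, choose $h\in\fro$ with $|h|^{-1}=\max_j(1,|c_j|^{1/(r-j)})$. The vectors $(h\der)^jw$ with $j<r$ span a lattice stable under $h\der$. The operator $(h\der)^p$ is not nilpotent on its reduction. For $|h|<1$ this holds because $h\der$ reduces to a companion matrix with a nonzero coefficient. For $|h|=1$, nilpotence would give $R(\cA_N)>\omega$.

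After an unramified extension of $F_N$, and for $q$ large, all eigenvalues $\lambda$ of $u=(h\der)^q$ on the reduction are $p$-th powers in the residue field. By \ref{lem-dec} we get $\cA_N=\bigoplus_\lambda\cA_\lambda$, and some $\lambda$ is nonzero. On the reduction of a tensor product, $u$ acts as $u\otimes1+1\otimes u$. So $\cA_\lambda\cA_\mu\subset\cA_{\lambda+\mu}$ by \ref{lem-dec}(i). Let $\chi$ be a nontrivial $\mu_p$-valued character of the additive group generated by the $\lambda$. Multiplication by $\chi(\lambda)$ on $\cA_\lambda$ is a nontrivial horizontal automorphism. Extending scalars to a compositum with $F^a$ gives the contradiction.
\end{proof}

\begin{prop}\label{prop-closed} If $V\ne0$ is of type $\alpha$ and $\End_F(V)$ is solvable, then $\alpha$ is indefinitely closed.
\end{prop}

\begin{proof}
Let $r=\dim V$ and $\cA=\End_F(V)$. Let $\cR$ be the ring of analytic functions on the open unit polydisc over $F$, with variables $s_1,\ldots,s_n$. The Taylor map $\tau(f)=\sum_\nu\der^{[\nu]}(f)s^\nu$ is a ring homomorphism $F\to\cR$. It sends $\cO_F$ into $\cO_F[[s]]$ and intertwines $\der_i$ with $\der/\der s_i$, which we also denote by $\der_i$.

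By solvability, Taylor expansion defines a horizontal homomorphism from $\tau^*\cA=\End_\cR(\tau^*V)$ to $\cR\otimes_F\cA$, the latter with the trivial connection. Both are matrix algebras of size $r$ over $\cR$, so it is an isomorphism. A primitive idempotent of $\cA$ thus yields a direct summand of $\tau^*V$ of rank one which is stable under the connection. Line bundles on an open polydisc over a complete discretely valued field are trivial \cite[ch. V]{Gru}. Let $v$ generate the summand and write
$$\hbar\der_iv=b_iv\;,\qquad\beta=\sum b_i\,ds_i\;.$$
By integrability, $\beta$ is closed.

A basis of $V^\circ$ identifies $\tau^*V$ with $\cR^r$. For $\rho<1$ let $|\cdot|_\rho$ be the $\rho$-Gauss norm on $\cR$ and on $\cR^r$. It is multiplicative, and $\hbar\der_i$ has operator norm at most $\rho^{-1}$. So $|b_i|_\rho\le\rho^{-1}$. Letting $\rho\to1$ gives $b_i\in\cO_F[[s]]$. The reduction $\bar\beta$ therefore exists and satisfies \eqref{eq-closed}. It is indefinitely closed as a form over $\bar F^{\rm perf}[[s]]$.

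Lift $a_i$ to $\tilde a_i\in\cO_F$ and consider the operator
$$z_i=\big((\hbar\der_i)^p-\tilde a_i^p\big)^r=\sum_{j\le pr}B_j\,\der_i^{[j]}\;,\qquad B_j\in M_r(\cO_F)\;,$$
on $V^\circ=\cO_F^r$. It maps $V^\circ$ into $\vpi V^\circ$. Applying it to $t_i^j$ times the basis vectors, for increasing $j$, shows that all $B_j$ are divisible by $\vpi$. So the pull-back of $z_i$ has operator norm at most $|\vpi|\rho^{-pr}$ on $\cR^r$. It sends $v$ to $c_iv$, and as before $c_i\in\vpi\cO_F[[s]]$.

On the reduction of $\cO_F[[s]]v$, the operator $(\hbar\der_i)^p$ is multiplication by $\bar b_i^p+\hbar^{p-1}\der_i^{p-1}\bar b_i$, by Jacobson's formula. Since $\bar c_i=0$, this element equals $\tau(a_i)^p$. As $\der_i^{p-1}=-\der_i^{[p-1]}$, we obtain
$$\tau^*\alpha=\bar\beta\quad\mbox{if }|\hbar|<1\;,\qquad\tau^*\alpha=\bar\beta-C\bar\beta\quad\mbox{if }\hbar=1\;.$$
In both cases $\tau^*\alpha$ satisfies \eqref{eq-closed}. Setting $s=0$ shows that $\alpha$ does too.
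\end{proof}

\subsection{A divisibility theorem}

\begin{thm}\label{thm-div} If $V$ is of type $\alpha$, then $\ind(\alpha)$ divides $\dim V$.
\end{thm}

\begin{proof} We begin with a consequence of Clifford theory.

\begin{aux} Let $P$ be a linear algebraic group over $L^a$ such that $P/P^0$ is a $p$-group, and let $U$ be an irreducible representation. There are a subgroup $H\supset P^0$ and an $H$-stable subspace $U'\subset U$, irreducible under $P^0$, such that $\dim U=[P:H]\dim U'$.
\end{aux}

The representation $U$ is induced from the stabilizer of a $P^0$-isotypic component. So we may assume $U=U_0\otimes U_1$, with $U_0$ irreducible under $P^0$ and $U_1$ an irreducible projective representation of $P/P^0$. The latter lifts to a representation of a finite $p$-group, hence is monomial. Thus $U_1$ is a direct sum of lines permuted transitively. Take $U'=U_0\otimes\ell$ for one of these lines $\ell$, and let $H$ be its stabilizer. This proves the auxiliary result.

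Let $G$ be the Galois group of $V\otimes_FF^a$, and let $P\subset G$ be the preimage of a Sylow $p$-subgroup of $G/G^0$. We apply the auxiliary result to each composition factor of $U$ as a representation of $P$. By \ref{Gauss}, after enlarging $L$, we obtain Gauss fields $F_j\supset F$ and Lie-irreducible subquotients $V_j$ of $V\otimes_FF_j$ such that
$$[G:P]\,\dim V=\sum_j\,[\bar F_j:\bar F]\,\dim V_j\;.$$
Each $V_j$ has as its type the pull-back of $\alpha$. By \ref{prop-solv} and \ref{prop-closed}, $\alpha$ is indefinitely closed over $\bar F_j$. So $\ind(\alpha)$ divides the right-hand side. It is a power of $p$, whereas $[G:P]$ is prime to $p$.
\end{proof}

\section{The involutivity theorem and its converse}

\subsection{The involutivity theorem}

\begin{thm}\label{thm-inv} Let $k\geq 0$, let $\sM$ be a holonomic $\hsD^{(k,0)}_{\frX,\Q}$-module, and let $Z\subset T^*X$ have dimension $n$. Then $m_Z(\sM)$ is an integer divisible by $\ind(Z)$.
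\end{thm}

\begin{proof}
We may assume that $\frX$ is a chart, and we choose $y,\eta$ as in \ref{lem-coord}. Let $T\subset S^p$ be the set of functions which do not vanish identically on $Z$. It is central in $\hD/\vpi$. Microlocalization at $T$ \cite[2.4]{AW} gives a $\vpi$-adically complete, $\vpi$-torsion-free $\hD$-module $M_Z$ with $M_Z/\vpi=(M^\circ/\vpi)_Z$. Every element of $\hD$ with reduction in $T$ acts bijectively on it.

If $f\in\fro[y]$ is nonzero modulo $\vpi$, then $f^p$ reduces to an element of $T$. So $M_Z$ is a module over $\cO_{F_0}$, where $F_0$ is the completion of $L(y)$ for the Gauss norm. Its reduction has finite dimension over $\kappa(y)$. Hence $M_Z$ is a lattice in a differential module over $F_0$, on which $\hbar\,\der/\der y_i$ acts by $\eta_i$.

Let $F/F_0$ be the unramified extension with residue field $\kappa(Z)$, where $y\mapsto\bar y$. By separability,
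$$\kappa(Z)\otimes_{\kappa(y)}M_Z/\vpi=\kappa(Z)^p\otimes_{\kappa(y^p)}M_Z/\vpi\;.$$
Put $m=m_Z(\sM)$. As an $S^p_Z$-module, $M_Z/\vpi$ has $p^nm$ composition factors. Each is isomorphic to the field $\kappa(Z)^p=\kappa(y^p)[\eta^p]$, which is separable over $\kappa(y^p)$. After the above extension of scalars, each factor contributes exactly one line over $\kappa(Z)^p$ on which every $\eta_i^p$ acts by the scalar $\bar\eta_i^p$. The joint generalized eigenspace for these eigenvalues therefore has dimension $p^nm$ over $\kappa(Z)^p$, and dimension $m$ over $\kappa(Z)$.

Applying \ref{lem-dec}(ii) for $i=1,\ldots,n$, we lift this eigenspace to a direct summand of $F\otimes M_Z$ of dimension $m$ and of type $\sum\bar\eta_i\,d\bar y_i$. This form has index $\ind(Z)$ by \ref{lem-coord}(iv), and we conclude by \ref{thm-div}.
\end{proof}

\begin{cor}\label{cor-conic} For holonomic $\sM$, the multiplicity of any $n$-dimensional subvariety $Z$ in $\ZCar(\sM)$ is divisible by $\ind(Z)$.
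\end{cor}

\begin{proof}
We may work on a chart. The Rees module of $M^\circ/\vpi$ is a family of $S^p$-modules, flat over the affine line. Its fibre at $0$ is $\gr(M^\circ/\vpi)$, and the other fibres are images of $M^\circ/\vpi$ under homotheties. So $\ZCar(\sM)$ is the limit of the cycles $s\cdot\CC(\sM)$ for $s\to0$.

By \ref{thm-inv}, $\CC(\sM)$ is an integral combination of cycles $f_*[Y]$, where $Y$ is a normal variety, $f:Y\to T^*X$ is finite and $f^*\theta$ is indefinitely closed. It suffices to show that the limit of $s\cdot f_*[Y]$ is a sum of cycles of the same kind.

Let $s$ be a nonconstant function on a smooth curve $B$, vanishing at a point $0$. Let $\mathcal Y$ be the normalization, in $\kappa(Y\times B)$, of the closure of the image of
$$Y\times B\longrightarrow T^*X\times B\;,\qquad (y,b)\mapsto(s(b)f(y),b)\;.$$
The limit cycle is the push-forward of the fibre $[\mathcal Y_0]$. By Epp's theorem we can choose $B$ so that $\mathcal Y_0$ is generically reduced. Then $\mathcal Y\to B$ is smooth at the generic points of $\mathcal Y_0$, and we choose relative coordinates there. On the geometric generic fibre, the relative form induced by $\theta$ is $s\cdot f^*\theta$, so its coefficients satisfy \eqref{eq-closed}. These identities specialize to the components of $\mathcal Y_0$.
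\end{proof}

Berthelot defines the characteristic cycle of a holonomic $F$-$\mathscr D^\dagger_{\frX,\Q}$-module as $\ZCar$ of the $\hsD^{(0,0)}_{\frX,\Q}$-module obtained by Frobenius descent \cite[secs. 5.3, 5.4]{Ber02}. So the corollary applies to it.

\subsection{The converse}

\begin{thm}\label{thm-converse} Let $k\geq 0$, let $\frX$ be a chart, and let $Z\subset T^*X$ have dimension $n$. Let $E/\kappa(Z)$ be a finite extension over which $\theta$ is indefinitely closed. For every integer $e\ge p+2$ there is a holonomic $\hsD^{(k,0)}_{\frX,\Q}$-module $\sM$ with
$$m_Z(\sM)=e\,[E:\kappa(Z)]\;.$$
Consequently, the greatest common divisor of the $m_Z(\sM)$, for $\sM$ holonomic, is $\ind(Z)$.
\end{thm}

\begin{proof}
The last assertion follows from \ref{thm-inv} and the first assertion, applied to two consecutive values of $e$. Take $y,\eta$ and $A$ as in \ref{lem-coord}, and let $Z_0\subset\bA^{2n}$ be the closure of the image of $Z$. The form $\alpha=\sum\bar\eta_i\,d\bar y_i\in\Omega^1_E$ is indefinitely closed. If $k\ge1$, put $\beta=\alpha$. If $k=0$, use \ref{lem-elem}(ii) to choose an indefinitely closed $\beta$ with $\beta-C\beta=\alpha$.

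{\it Step 1: lifting the cover.} Write $E$ as a finite separable extension of a rational function field $\kappa(t)$, and lift the minimal polynomial of a primitive element. We get a finite extension $K$ of $L(t)$ with a valuation $w$, unramified over the Gauss valuation, with residue field $E$. By \ref{lem-elem}(i), $\beta$ lifts to a closed form $\tilde\beta\in\bigoplus\cO_w\,dt_i$. Let $\eps^e=\vpi$ and put
$$\fro'=\fro[\eps]\;,\quad L'=L(\eps)\;,\quad K'=K(\eps)\;,\quad\cO'=\cO_w[\eps]\;,\quad\Omega'=\textstyle\bigoplus\cO'\,dt_i\;.$$
Then $\cO'/\vpi=E[\eps]/(\eps^e)$.

The $d\bar y_i$ may be linearly dependent in $\Omega^1_E$. Renumber the pairs $(y_i,\eta_i)$ so that $d\bar y_1,\ldots,d\bar y_l$ is a basis of their span, and let $\Lambda\subset\Omega'$ be the preimage of this span. Choose $s_{l+1},\ldots,s_n\in\cO_w$ whose differentials complete $d\bar y_1,\ldots,d\bar y_l$ to a basis of $\Omega^1_E$, and put $s_i=0$ for $i\le l$. Choose lifts $\tilde y_i,\tilde\eta_i\in\cO_w$ of $\bar y_i,\bar\eta_i$, and define
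$$Y_i=\tilde y_i+\eps s_i\;,\qquad\varphi=\eps\sum_i\tilde\eta_is_i\;,\qquad\gamma=\tilde\beta+d\varphi\;.$$

\begin{aux}\label{aux-lift} The $dY_i$ form a basis of $\Lambda$. Moreover, $\sum\tilde\eta_i\,d\tilde y_i+d\varphi=\sum g_i\,dY_i$ with $g_i\in\tilde\eta_i+\eps\cO'$.
\end{aux}

For $i>l$ we have $d\tilde y_i\equiv\sum_{j\le l}c_{ij}\,d\tilde y_j$ modulo $\vpi$, with $c_{ij}\in\cO_w$. Hence $dY_i-\sum_{j\le l}c_{ij}\,dY_j\equiv\eps\,ds_i$ modulo $\eps^2$, which gives the first claim. Since $\bar\eta_i$ is separable over $\kappa(\bar y)$, we have $d\tilde\eta_i\in\Lambda$. The second claim now follows from
$$\sum\tilde\eta_i\,d\tilde y_i+d\varphi=\sum\tilde\eta_i\,dY_i+\eps\sum s_i\,d\tilde\eta_i\;.$$

{\it Step 2: the connection.} The field $K'$ is finite over $L'(Y)$, and $w$ induces the Gauss valuation on $L'(Y)$. As $\gamma$ is closed, $A'=A\otimes_\fro\fro'$ acts on $K'$ by
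$$y_i\mapsto Y_i\;,\qquad\eta_i\mapsto\hbar\,\der/\der Y_i+\gamma(\der/\der Y_i)\;.$$

\begin{aux}\label{aux-pcurv} The operator $\eta_i^p$ preserves $\cO'$ and induces multiplication by $\bar\eta_i^p$ on $E$.
\end{aux}

For a $\kappa[\eps]$-derivation $\delta$ of $\cO'/\vpi$, put $\nabla_\delta=\hbar\delta+\gamma(\delta)$. Then
$$\nabla_\delta^p-\hbar^{p-1}\nabla_{\delta^p}=\big((\alpha+d\varphi)(\delta)\big)^p\;.$$
This is clear for $k\ge1$. For $k=0$ both sides are $p$-linear in $\delta$, and for $\delta=\der/\der t_j$ it is Jacobson's formula together with $\beta-C\beta=\alpha$.

Since $\eps\Omega'\subset\Lambda$, the derivation $\delta=\eps\,\der/\der Y_i$ preserves $\cO'$. Modulo $\vpi$, the derivation $\delta^p$ kills every $Y_j$. So it vanishes on $\eps\Omega'$, and is zero modulo $\eps^{e-1}$. The formula and \ref{aux-lift} give $(\eps\eta_i)^p\equiv(\eps g_i)^p$ modulo $\eps^{e-1}$, as operators on $\cO'$. This proves the auxiliary result, because $e-1\ge p+1$.

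{\it Step 3: the multiplicity at $w$.} Let $F$ be the completion of $L'(y)$ for the Gauss norm. For a differential module $V$ over $F$, choose a finitely generated $\cO_F[\eta]$-submodule $V^\circ$ spanning $V$. The space $V^\circ/\eps$ has dimension at most $\dim V$ over $\kappa(y)$. It therefore defines a zero-cycle $\cyc(V)$ on $\Spec\kappa(y^p)[\eta^p]$, which is independent of $V^\circ$ as in \ref{defCC}. We regard $Z_0$ as a closed point of this scheme.

We have $F\otimes_{L'(y)}K'=\bigoplus_{w'}K'_{w'}$, where $w'$ runs over the extensions of the Gauss valuation. For the summand $K'_w$, by \ref{aux-pcurv} we may take
$$V^\circ=\sum_{0\le\nu_i<p}\eta^\nu\,\widehat{\cO'}\;.$$
This is an $\cO_F$-lattice of rank $[E:\kappa(\bar y)]$. If a polynomial vanishes on $Z_0$, then its $p$-th power lifts to a polynomial in $y^p$ and $\eta^p$ which maps $\widehat{\cO'}$ into $\eps\widehat{\cO'}$. It acts topologically nilpotently on $K'_w$, hence nilpotently on $V^\circ/\eps$. So $\cyc(K'_w)$ is supported at $Z_0$, and counting dimensions gives
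$$\cyc(K'_w)=p^n\,[E:\kappa(Z)]\cdot[Z_0]\;.$$

{\it Step 4: the other valuations.} Adding $c\,dY_1$ to $\gamma$, with $c\in\fro$, translates each $\cyc(K'_{w'})$. Choose $c$ so that none of the translates for $w'\ne w$ contains $Z_0$. By weak approximation there is $\varphi'\in K'$ such that $\exp(\varphi'/\hbar)$ converges at $w$, and $\exp((\varphi'-cY_1)/\hbar)$ converges at all $w'\ne w$. We replace $\gamma$ by $\gamma+d\varphi'$. Up to isomorphism, this leaves $K'_w$ unchanged and twists the other summands by $c\,dY_1$. Now $Z_0$ has coefficient $p^n[E:\kappa(Z)]$ in $\cyc(F\otimes K')$.

{\it Step 5: the global module.} Let $N\subset K'$ be the $A'$-submodule generated by a basis over $L'(y)$. Then $N_\Q$ lies in a free $L'[y,1/f]$-module of finite rank with connection, where $f$ is a common denominator of the connection matrices. So the operators of degree at most $j$ in $y,\eta$, applied to the generators, span an $\fro'$-module of rank $O(j^n)$. It follows that the support of $N/\eps$ in $\bA^{2n}$ has dimension at most $n$.

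The module $\cO_F\otimes_{\fro'[y]}N$ is a possible choice of $V^\circ$ for $F\otimes K'$. Hence $N/\eps$ has length $p^n[E:\kappa(Z)]$ along $Z_0$, and $N/\vpi$ has $e$ times this length. Put $M^\circ=\hD\otimes_AN$. By \ref{lem-coord}(ii) it has no $\vpi$-torsion, and its reduction is the pull-back of $N/\vpi$ along an \'etale map. The associated module $\sM$ is as required.
\end{proof}

\begin{para} {\it Several components.} Let $\frX$ be affine space, and let $Z_1,\ldots,Z_r$ be distinct subvarieties of dimension $n$. Only the linear change is needed in \ref{lem-coord}, and one such change works for all $Z_i$, since the Lagrangian Grassmannian is irreducible. In Step 4 we can then avoid all $Z_i$ at once. So the vectors $(m_{Z_i}(\sM))_i$ generate exactly $\bigoplus_i\ind(Z_i)\Z$. There are no further congruences among finitely many multiplicities.
\end{para}

\subsection{Modules of arbitrary dimension}

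\begin{prop}\label{prop-ci} Let $\frX$ be a chart and $c\le n$. Let $g_1,\ldots,g_c\in S$ define a subscheme $Y\subset T^*X$ of pure codimension $c$. There is a finitely generated $\hD$-module $M^\circ$ without $\vpi$-torsion such that
$$M^\circ/\vpi\simeq S/(g_1^{p^2},\ldots,g_c^{p^2})$$
over $S^p$, and over $S$ if $k\ge1$. Its characteristic cycle is $p^{2c}[Y]$.
\end{prop}

\begin{proof}
Let $\mathcal B=\cO(\frX)\langle u_1,\ldots,u_n\rangle$, and identify $\mathcal B/\vpi$ with $S$ by $u_i\mapsto\xi_i$. Lift the $g_j$ to $\tilde g_j\in\mathcal B$, put $\tilde g_j=0$ for $j>c$, and let
$$P_j=\tilde g_j^{\,p^2}+pu_j\;,\qquad\varphi=\sum_jx_ju_j\;.$$
Then $p^{-1}dP_j\equiv du_j$ modulo $p$. So the $dx_i$ and the $p^{-1}dP_j$ form a basis of the continuous differentials of $\mathcal B$. Let $\delta_i$ be the derivation of $\mathcal B$ which extends $\der_i$ and kills all $P_j$. The $\delta_i$ commute, and $\delta_i(u_j)\in p\mathcal B$.

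Letting $\hbar\der_i$ act by $\hbar\delta_i+\delta_i(\varphi)$ makes $\mathcal B$ a $\hD$-module. Modulo $\vpi$ this operator is $\hbar\,\der/\der x_i+\xi_i$, whose $p$-th power is $\xi_i^p$. So $\mathcal B/\vpi$ is $S$ with its usual structure of $S^p$-module, and of $S$-module if $k\geq 1$. By completeness $\mathcal B$ is finitely generated. The ideal $(P_1,\ldots,P_c)$ is a $\hD$-submodule, and we let $M^\circ$ be the quotient. It has no $\vpi$-torsion, since $\vpi,P_1,\ldots,P_c$ is a regular sequence at each of its zeros.
\end{proof}

\begin{thm}\label{thm-all} Let $k\ge0$ and let $\frX$ be a chart.
\begin{enumerate}
\item A subvariety $Z\subset T^*X$ is an irreducible component of the support of a coherent $\hsD^{(k,0)}_{\frX,\Q}$-module if and only if $\dim Z\ge n$.
\item If $\frX$ is affine space and $\Gamma$ is any cycle of codimension $c\le n$ on $T^*X$, then $p^{2c}\Gamma=\CC(\sM)-\CC(\sM')$ for some coherent modules $\sM,\sM'$.
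\end{enumerate}
\end{thm}

\begin{proof}
(i) Every subvariety of codimension $c$ is a component of a complete intersection of codimension $c$, so \ref{prop-ci} gives sufficiency. Necessity is a form of Bernstein's inequality, cf. \cite[Thm. B]{AW}, and follows quickly from the above. Let $Z$ be a component of dimension $d<n$. By \ref{aux-Lag} we can choose $y,\eta$ satisfying \ref{lem-coord}(i) such that $\bar y_1,\ldots,\bar y_d$ is a transcendence basis of $\kappa(Z)$. As in the proof of \ref{thm-inv}, $M_Z\otimes\Q$ is a nonzero finite-dimensional vector space over the completion of $L(y_1,\ldots,y_d)$. The operators $y_n$ and $\eta_n$ are linear and have commutator $\hbar$. Taking traces gives a contradiction.

(ii) By \ref{prop-ci} it suffices to know that the cycles of codimension $c$ on $\bA^N$ are generated by complete intersections. This goes back to Claborn and Fossum \cite{CF}, and we recall a proof by induction on $N$. The cases $c\le1$ are clear. If $Z$ has codimension $c\ge2$, choose linear coordinates $z$ so that it projects birationally to a subvariety $Z'\subset\bA^{N-1}$. By induction $[Z']=\sum n_j[Y_j]$ with complete intersections $Y_j$. On $Z$ we have $z_N=b/a$, where $a,b$ are polynomials in the other variables. Changing $a$ by an element of the ideal of $Z'$, we may assume that it vanishes on no component of any $Y_j$. Then
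$$\sum_jn_j\big[(Y_j\times\bA^1)\cap\{az_N=b\}\big]=[Z]+[\Gamma'\times\bA^1]$$
for a cycle $\Gamma'$ of codimension $c$ on $\bA^{N-1}$, to which induction applies.
\end{proof}

\subsection{Examples}

\begin{para}\label{ex-index} {\it Graphs.} Let $X=\bA^n$. The graph of a one-form $\alpha$ has index $\ind(\alpha)$. For $\alpha=\sum_{i\le j}x_{2i-1}\,dx_{2i}$ the index is $p^j$. Indeed, adjoining $p$-th roots of the $x_{2i}$ kills $\alpha$, and \ref{lem-index} gives the lower bound.

Next let $n\geq 2$ and $\alpha_j=x_1^{p^j}x_2^{p^j-1}dx_2$. For $j\ge1$ this form is closed, so its graph is a smooth Lagrangian subvariety. However, $C^j\alpha_j=x_1\,dx_2$ is not closed. Since adjoining $x_2^{1/p}$ kills $\alpha_j$, the index is $p$. The multiplicities of this Lagrangian subvariety thus have greatest common divisor $p$, and the obstruction first appears at the $j$-th iterate of the Cartier operator.
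\end{para}

Our second example concerns coadmissible modules. These are the limits of systems $(\sM_k)_k$ of coherent $\hsD^{(k,0)}_{\frX,\Q}$-modules in which $\sM_k$ is obtained from $\sM_{k+1}$ by extension of scalars \cite[sec. 3.1]{HSS}. One might hope that $\Supp(\sM_k)$ becomes involutive for large $k$. For $n\geq 2$ this fails, as one sees by taking $\alpha_k=dx_1+x_1\,dx_2$ for all $k$ in the following result.

\begin{prop}\label{ex-coad} Let $\frX$ be a chart, and let $\alpha_1,\alpha_2,\ldots$ be arbitrary one-forms on $X$ in which $dx_1$ has coefficient $1$. There is a coadmissible module $\varprojlim_k\sM_k$ such that $\Supp(\sM_1)$ is the graph of $\alpha_1$, and $\Supp(\sM_k)$ is the union of the zero section and the graph of $\alpha_k$ for every $k\ge2$.
\end{prop}

\begin{proof}
For $j\ge1$, apply \ref{prop-ci} at congruence level $j$ to the equations $\xi_i=\alpha_j(\der_i)$. The resulting module $N_j$ is free of finite rank over $\cO(\frX)$, because it has no $\vpi$-torsion and its reduction is free of finite rank over $\cO(X)$. In a basis $\mathbf v$ we have
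$$\vpi^j\der_i\mathbf v=B_i\mathbf v\;,\qquad 1\le i\le n\;,$$
with matrices $B_i$ over $\cO(\frX)$. The matrix $B_1$ is unipotent modulo $\vpi$, hence invertible. For $k\ge0$ let $\sN_{j,k}$ be the $\hsD^{(k,0)}_{\frX,\Q}$-module with generators $\mathbf v$ and these relations. These modules are compatible with extension of scalars as $k$ varies.

For $k<j$ the first relation reads $\mathbf v=\vpi^{j-k}B_1^{-1}(\vpi^k\der_1)\mathbf v$, so $\sN_{j,k}=0$ by Nakayama's lemma. For $k\ge j$, consider the $\hsD^{(k,0)}_\frX$-module defined by the relations $\vpi^k\der_i\mathbf v=\vpi^{k-j}B_i\mathbf v$. It is generated by $\mathbf v$ over $\cO_\frX$, since this holds modulo $\vpi$, and it surjects onto $N_j$. So it equals $N_j$. Its support is the graph of $\alpha_j$ if $k=j$, and the zero section if $k>j$. The finite sums $\sM_k=\bigoplus_j\sN_{j,k}$ have the required properties.
\end{proof}

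\end{document}
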